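# A short proof of one-step replica symmetry breaking for the branching random walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-page proof of the Derrida–Spohn formula for the limiting overlap distribution of the binary Gaussian branching random walk, at all temperatures at once. It uses three textbook Gaussian facts and the survival of supercritical Galton–Watson processes. The Ghirlanda–Guerra identities and the Poisson–Dirichlet limit follow in a few more lines. In a separate last section, we use known trajectory limit theorems to derive the finite-size correction predicted by Derrida and Mottishaw.

## 1. Results and earlier work

Attach independent standard Gaussian variables $g_u$ to the non-root vertices $u$ of the binary tree, and write $|u|$ for the depth of $u$. We call the $2^N$ vertices at depth $N$ leaves. For a leaf $v$, let $v|k$ be its ancestor at depth $k$, and set
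$$
X_k(v)=g_{v|k},\qquad H(v)=\sum_{k=1}^N X_k(v),\qquad M_N=\max_v H(v).
$$
The Gibbs measure at inverse temperature $\beta>0$ is
$$
G(v)=\frac{e^{\beta H(v)}}{Z(\beta)},\qquad Z(\beta)=\sum_v e^{\beta H(v)}.
$$
Brackets $\langle\cdot\rangle$ denote the average over independent samples $v^1,v^2,\dots$ from $G$. The overlap of two samples is
$$
R_{ij}=\frac1N\,\#\{1\le k\le N:\ v^i|k=v^j|k\},
$$
and $\mu_N$ is the law of $R_{12}$ under $\mathbb E\langle\cdot\rangle$. Put
$$
\beta_c=\sqrt{2\log 2},\qquad b=\min(\beta,\beta_c),\qquad \theta=\frac b\beta,\qquad \varepsilon_N=\beta_c-\frac{\mathbb E M_N}{N}.
$$

**Theorem 1.** *For every $\beta>0$,*
$$
\mu_N\longrightarrow\theta\,\delta_0+(1-\theta)\,\delta_1\quad\text{weakly as }N\to\infty .
$$
*More precisely, $\varepsilon_N\to0$, and for every $N\ge1$,*
$$
\int_0^1\big(\mu_N([0,t])-\theta\big)^2\,dt\ \le\ \frac{2b}{\beta^2}\sqrt{2\beta_c\,\varepsilon_N}. \tag{1}
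$$

At $\beta=0$ the limit is trivially $\delta_0$, since then $\langle R_{12}\rangle=N^{-1}\sum_{k\le N}2^{-k}\le 1/N$.

**Theorem 2.** *Let $\beta>0$.*

*(a) For every $n\ge1$, every $p>0$ and every bounded measurable function $f$ of $(R_{ij})_{i,j\le n}$,*
$$
\mathbb E\langle fR_{1,n+1}^p\rangle-\frac1n\Big(\mathbb E\langle f\rangle\,\mathbb E\langle R_{12}^p\rangle+\sum_{j=2}^n\mathbb E\langle fR_{1j}^p\rangle\Big)\longrightarrow0 .
$$

*(b) If $\beta>\beta_c$, the array $(R_{ij})_{i,j\ge1}$ converges in law under $\mathbb E\langle\cdot\rangle$ to $(\mathbf 1\{K_i=K_j\})_{i,j\ge1}$. Here the labels $K_i$ are sampled independently from a random probability vector with the Poisson–Dirichlet law $\mathrm{PD}(\theta,0)$. If $\beta\le\beta_c$, the off-diagonal entries tend to $0$ in probability.*

### Earlier proofs

The limit in Theorem 1 was predicted by Derrida and Spohn [9]. Chauvin and Rouault [6] treated high temperature. That limit and Theorem 2 are the results of Jagannath [12]. I know of three routes to the low-temperature statement.

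1. **Barrier estimates.** Jagannath [12] excludes overlaps in $(0,1)$ using the tightness of $M_N-\beta_cN+\frac{3}{2\beta_c}\log N$, ballot estimates for one and two paths, and bounds on near-maximal level sets. The limiting free energy then gives the masses of the two atoms.

2. **The extremal process.** Mallein [16] proves the result for general, non-Gaussian branching random walks. His deduction is short, but it starts from Madaule's theorem that the extremal process converges to a decorated Poisson process. See also [7].

3. **Perturbed free energies.** In the method of Bovier and Kurkova [4], developed by Arguin and Zindy [1], one changes the variance on a range of scales. One then computes the limiting free energy of the resulting inhomogeneous models and differentiates in the perturbation. This is the simplest complete route I know, and it remains the method used in recent work on related models [17].

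### What is new

The proof below has no barrier estimates, no second-moment count of paths, no extremal process and no perturbed free energy. It assumes no result about branching random walks, not even the value of the free energy.

Let $a_k=\mathbb E\langle X_k\rangle$ be the mean $k$-th increment of a sampled path. Integration by parts shows that $a_k/\beta$ is the distribution function of the overlap. This is a one-level form of an identity used in [1, 4].

The new step is to apply the elementary bound on the expected maximum of Gaussian variables to the field $\sum_k a_kX_k$, whose coefficients are these mean increments. It shows that the root mean square of the $a_k$ is at most $b$. The first order of $\mathbb EM_N$ shows that their average is at least $b-o(1)$. So the $a_k$ are nearly constant, which gives the support and both masses at once.

The contribution is this argument and the finite-$N$ inequality (1). Section 4 adds the finite-size correction, for which I know of no earlier proof. Nothing in that section is used for Theorems 1 and 2.

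### Tools

For Theorem 1 we use only the following standard facts. Here $g$ is a finite-dimensional standard Gaussian vector.

* **Integration by parts.** If $\phi$ is smooth and bounded with bounded gradient, then $\mathbb E[g_i\phi(g)]=\mathbb E[\partial_i\phi(g)]$.
* **Maximal inequality.** If $Y_1,\dots,Y_m$ are centered Gaussian variables of variance $\sigma^2$, with arbitrary correlations, then $\mathbb E\max_iY_i\le\sigma\sqrt{2\log m}$. (Optimize over $\lambda>0$ in Jensen's bound $e^{\lambda\mathbb E\max_i Y_i}\le me^{\lambda^2\sigma^2/2}$.)
* **Poincaré inequality.** An $L$-Lipschitz function of $g$ has variance at most $L^2$.
* **Survival.** A Galton–Watson process with mean offspring number greater than $1$ survives with positive probability.

Since $M_N$ is a $\sqrt N$-Lipschitz function of $(g_u)$, the second and third facts give
$$
\mathbb EM_N\le\beta_cN,\qquad \operatorname{Var}M_N\le N. \tag{2}
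$$
In particular $\varepsilon_N\ge0$.

## 2. Proof of Theorem 1

Define the deterministic numbers
$$
a_k=\mathbb E\langle X_k\rangle,\qquad \bar a=\frac1N\sum_{k=1}^Na_k,\qquad |a|^2=\sum_{k=1}^Na_k^2 .
$$

**Step 1. The mean increments give the overlap distribution.** Let $G_u$ be the Gibbs mass of the leaves descending from $u$. Then $\partial G_u/\partial g_u=\beta G_u(1-G_u)$, so integration by parts gives
$$
a_k=\sum_{|u|=k}\mathbb E[g_uG_u]=\beta\Big(1-\mathbb E\sum_{|u|=k}G_u^2\Big).
$$
The sum $\sum_{|u|=k}G_u^2$ is the Gibbs probability that $R_{12}\ge k/N$. Hence
$$
a_k=\beta\,\mu_N([0,t])\qquad\text{for }\ \frac{k-1}N\le t<\frac kN. \tag{3}
$$
In particular $0\le a_k\le\beta$.

**Step 2. Their mean square is at most $b^2$.** Let $Y(v)=\sum_ka_kX_k(v)$. Each of the $2^N$ variables $Y(v)$ is centered Gaussian with variance $|a|^2$. By the maximal inequality,
$$
|a|^2=\mathbb E\langle Y\rangle\le\mathbb E\max_vY(v)\le|a|\,\beta_c\sqrt N .
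$$
Thus $|a|^2\le N\beta_c^2$. Step 1 gives $|a|^2\le N\beta^2$ as well, so
$$
\frac1N\sum_{k=1}^Na_k^2\le b^2. \tag{4}
$$
By Cauchy–Schwarz, $0\le\bar a\le b$.

**Step 3. Their average is close to $b$.** The function $F(s)=N^{-1}\mathbb E\log Z(s)$ is convex, and $F'(\beta)=N^{-1}\mathbb E\langle H\rangle=\bar a$. Step 1 at inverse temperature $s$ gives $F'(s)\le s$. Convexity gives $F'(s)\le\bar a$ for $s\le b$. Also
$$
F(0)=\log 2=\frac{\beta_c^2}2,\qquad F(\beta_c)\ge\frac{\beta_c\,\mathbb EM_N}N=\beta_c^2-\beta_c\varepsilon_N .
$$
Therefore
$$
\beta_c\varepsilon_N\ \ge\ \int_0^{\beta_c}\big(s-F'(s)\big)\,ds\ \ge\ \int_{\bar a}^{b}(s-\bar a)\,ds=\frac{(b-\bar a)^2}2. \tag{5}
$$

Using (3), (4) and (5) in turn,
$$
\beta^2\int_0^1\big(\mu_N([0,t])-\theta\big)^2dt=\frac1N\sum_{k=1}^N(a_k-b)^2\le2b(b-\bar a)\le2b\sqrt{2\beta_c\varepsilon_N}.
$$
This is (1).

**Step 4. $\varepsilon_N\to0$.** This is the classical first-order asymptotic for the maximum, due to Hammersley, Kingman and Biggins [11, 13, 3]. We include the usual argument by an embedded branching process.

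Fix $0<c<\beta_c$. Since $\mathbb P(\mathcal N(0,\ell)\ge c\ell)=e^{-c^2\ell/2+o(\ell)}$, we can choose $\ell$ with
$$
2^\ell\,\mathbb P(\mathcal N(0,\ell)\ge c\ell)>1 .
$$
Call the root good. Call a vertex at depth $(j+1)\ell$ good if its ancestor at depth $j\ell$ is good and the last $\ell$ increments on its path sum to at least $c\ell$. The good vertices form a supercritical Galton–Watson process, which survives with some probability $\rho>0$.

So $\mathbb P(M_N\ge cN)\ge\rho$ whenever $\ell$ divides $N$. For such $N$, by (2),
$$
\rho\,(cN-\mathbb EM_N)_+^2\le\operatorname{Var}M_N\le N,
$$
that is, $\mathbb EM_N\ge cN-\sqrt{N/\rho}$. Moreover $\mathbb EM_N$ is nondecreasing in $N$, because passing from the maximizing leaf to its left child adds an independent centered variable. Hence $\liminf\mathbb EM_N/N\ge c$. Letting $c\uparrow\beta_c$ gives $\varepsilon_N\to0$.

Finally, for $\phi\in C^1[0,1]$, inequality (1) gives
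$$
\int\phi\,d\mu_N=\phi(1)-\int_0^1\phi'(t)\,\mu_N([0,t])\,dt\longrightarrow\theta\phi(0)+(1-\theta)\phi(1).
$$
Such functions are dense in $C[0,1]$, so the weak convergence follows. ∎

## 3. Proof of Theorem 2

We follow the standard passage from concentration of the energy to the identities [10, 4, 12]. Here the concentration is immediate from Section 2.

If $\beta\le\beta_c$, Theorem 1 gives $\mathbb E\langle R_{12}^p\rangle\to0$. Then every term in (a) tends to zero, and (b) holds too. So assume $\beta>\beta_c$.

**(a)** Use $|x|=-x+2x_+$, together with $H-\beta_cN\le M_N-\mathbb EM_N$. By (2) and (5),
$$
\mathbb E\Big\langle\Big|\frac HN-\beta_c\Big|\Big\rangle\le\beta_c-\bar a+\frac2{\sqrt N}\longrightarrow0. \tag{6}
$$
For fixed leaves $v^1,\dots,v^n$,
$$
\frac{\partial}{\partial g_u}\prod_{j=1}^nG(v^j)=\beta\Big(\sum_{j=1}^n\mathbf 1\{v^j\text{ descends from }u\}-nG_u\Big)\prod_{j=1}^nG(v^j).
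$$
Integrating by parts in each $g_u$ on the path to $v^1$, and summing over the leaves, gives
$$
\frac1{\beta N}\mathbb E\langle fH(v^1)\rangle=\mathbb E\Big\langle f\cdot\Big(1+\sum_{j=2}^nR_{1j}-nR_{1,n+1}\Big)\Big\rangle .
$$
By (6), the left side is $\theta\,\mathbb E\langle f\rangle+o(1)$. Thus
$$
n\,\mathbb E\langle fR_{1,n+1}\rangle=(1-\theta)\,\mathbb E\langle f\rangle+\sum_{j=2}^n\mathbb E\langle fR_{1j}\rangle+o(1). \tag{7}
$$
Theorem 1 gives $\mathbb E\langle R_{12}^p\rangle\to1-\theta$ and $\mathbb E\langle|R_{12}^p-R_{12}|\rangle\to0$. Since $f$ is bounded, (a) follows from (7).

**(b)** The arrays take values in a compact metrizable space, so it suffices to identify an arbitrary subsequential limit in law. By Theorem 1, its entries lie in $\{0,1\}$. It is symmetric, has unit diagonal, and inherits the tree inequality $R_{ik}\ge\min(R_{ij},R_{jk})$. So the relation $R_{ij}=1$ defines an exchangeable random partition of $\mathbb N$.

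Fix a partition $\pi$ of $\{1,\dots,n\}$. Choose a continuous $f$ that equals $1$ at the $0$–$1$ matrix of $\pi$ and vanishes at all other $0$–$1$ matrices, and pass to the limit in (7). Conditionally on the partition of $\{1,\dots,n\}$ being $\pi$, the element $n+1$ joins the block of $1$ with probability
$$
\frac{(1-\theta)+(m-1)}n=\frac{m-\theta}n,
$$
where $m$ is the size of that block. By exchangeability, the same formula holds for every block.

These probabilities determine the law of the partition. They define the Chinese restaurant process with parameters $(\theta,0)$, whose partition is the one obtained by sampling from $\mathrm{PD}(\theta,0)$ weights [18, Section 3.2]. ∎

## 4. A further consequence: the finite-size correction

Derrida and Mottishaw [8, equations (6) and (7)] predicted the rate at which intermediate overlaps disappear. Identity (3) reduces their prediction to known limit theorems for a single sampled path. Unlike Sections 2 and 3, this section relies on deep results.

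**Theorem 3.** *Let $\beta\ge\beta_c$ and $0<s<t<1$. Then*
$$
\sqrt N\,\mu_N\big((s,t]\big)\longrightarrow\frac1{\beta\sqrt{2\pi}}\int_s^t\frac{dq}{q^{3/2}(1-q)^{\gamma}},
\qquad
\gamma=\begin{cases}3/2,&\beta>\beta_c,\\ 1/2,&\beta=\beta_c.\end{cases}
$$

For a leaf $v$ and $t\in[0,1]$, define the rescaled path
$$
W_N(t;v)=\frac1{\sqrt N}\int_0^{tN}\big(\beta_c-X_{\lceil y\rceil}(v)\big)\,dy ,
$$
and write $W_N(t)=W_N(t;v^1)$. We use two published results.

**(A) Trajectory limits.** Under $\mathbb E\langle\cdot\rangle$, the process $W_N$ converges in law to a process $W$ on $[0,1]$. For $\beta>\beta_c$, $W$ is the normalized Brownian excursion (Chen, Madaule and Mallein [7, Theorem 1.1 and Remark 1.2]). For $\beta=\beta_c$, it is the Brownian meander (Madaule [15, Theorem 1.2]).

To match the notation of those papers, give the vertex $u$ the displacement $\beta_c(\beta_c-g_u)$. This is their boundary case, with $\sigma^2=\beta_c^2$ and inverse temperature $\beta/\beta_c$. Their integrability and non-lattice assumptions hold for Gaussian displacements. The paths in [7] are step functions, but linear interpolation does not affect convergence to a continuous limit.

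**(B) Brascamp–Lieb inequality** [5, Theorem 4.1]. Suppose a probability measure on $\mathbb R^d$ has a smooth, positive, log-concave density with respect to the standard Gaussian measure. Then each linear function $x\mapsto y\cdot x$ has variance at most $|y|^2$ under it.

*Proof of Theorem 3.* Fix a leaf $v_0$. By the symmetry of the tree, the law of $W_N(t)$ under $\mathbb E\langle\cdot\rangle$ equals the law of $W_N(t;v_0)$ under the probability measure $2^NG(v_0)\,d\mathbb P$. This density is log-concave, because $\log G(v_0)=\beta H(v_0)-\log Z(\beta)$ is a concave function of $(g_u)$. Also, $W_N(t;v_0)$ is affine in $(g_u)$ with gradient of norm at most $1$. So by (B), $W_N(t)$ has variance at most $1$.

A tight sequence with bounded variances is bounded in $L^2$. Therefore (A) implies convergence of the means:
$$
h_N(t):=\mathbb E\langle W_N(t)\rangle\longrightarrow h(t):=\mathbb EW(t).
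$$
By (3),
$$
h_N(t)=\sqrt N\int_0^t\big(\beta_c-\beta\mu_N([0,q])\big)\,dq,
$$
so $h_N$ is concave. The one-sided derivatives of pointwise convergent concave functions converge wherever the limit is differentiable. The formulas below show that $h$ is smooth on $(0,1)$. Taking right derivatives at $s$ and $t$ and subtracting, we get
$$
\sqrt N\,\mu_N\big((s,t]\big)\longrightarrow\frac{h'(s)-h'(t)}\beta=-\frac1\beta\int_s^th''(q)\,dq. \tag{8}
$$

The excursion is the norm of a three-dimensional Brownian bridge. So for $\beta>\beta_c$,
$$
h(t)=\sqrt{\frac{8t(1-t)}\pi},\qquad -h''(t)=\frac{t^{-3/2}(1-t)^{-3/2}}{\sqrt{2\pi}}.
$$
The meander has the law of $|B|+L$, where $B$ is a standard Brownian bridge and $L$ is its local time at $0$ (an identity of Biane and Yor [14]; see also [2]). So for $\beta=\beta_c$,
$$
h(t)=\sqrt{\frac{2t(1-t)}\pi}+\int_0^t\frac{dq}{\sqrt{2\pi q(1-q)}},\qquad -h''(t)=\frac{t^{-3/2}(1-t)^{-1/2}}{\sqrt{2\pi}}.
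$$
Substituting in (8) completes the proof. ∎

The constants agree with those of [8], where the factor written $\beta_cv''(\beta_c)$ equals $1$ for standard Gaussian increments.

## References

[1] L.-P. Arguin and O. Zindy, Poisson–Dirichlet statistics for the extremes of a log-correlated Gaussian field, *Ann. Appl. Probab.* 24 (2014), 1446–1481.

[2] J. Bertoin and J. Pitman, Path transformations connecting Brownian bridge, excursion and meander, *Bull. Sci. Math.* 118 (1994), 147–166.

[3] J. D. Biggins, The first- and last-birth problems for a multitype age-dependent branching process, *Adv. Appl. Probab.* 8 (1976), 446–459.

[4] A. Bovier and I. Kurkova, Derrida's generalised random energy models I, II, *Ann. Inst. H. Poincaré Probab. Statist.* 40 (2004), 439–480 and 481–495.

[5] H. J. Brascamp and E. H. Lieb, On extensions of the Brunn–Minkowski and Prékopa–Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation, *J. Funct. Anal.* 22 (1976), 366–389.

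[6] B. Chauvin and A. Rouault, Boltzmann–Gibbs weights in the branching random walk, in *Classical and Modern Branching Processes*, IMA Vol. Math. Appl. 84, Springer, 1997, 41–50.

[7] X. Chen, T. Madaule and B. Mallein, On the trajectory of an individual chosen according to supercritical Gibbs measure in the branching random walk, *Stochastic Process. Appl.* 129 (2019); arXiv:1507.04506.

[8] B. Derrida and P. Mottishaw, On the genealogy of branching random walks and of directed polymers, *EPL* 115 (2016), 40005.

[9] B. Derrida and H. Spohn, Polymers on disordered trees, spin glasses, and traveling waves, *J. Stat. Phys.* 51 (1988), 817–840.

[10] S. Ghirlanda and F. Guerra, General properties of overlap probability distributions in disordered spin systems. Towards Parisi ultrametricity, *J. Phys. A* 31 (1998), 9149–9155.

[11] J. M. Hammersley, Postulates for subadditive processes, *Ann. Probab.* 2 (1974), 652–680.

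[12] A. Jagannath, On the overlap distribution of branching random walks, *Electron. J. Probab.* 21 (2016), paper no. 50; arXiv:1509.07527.

[13] J. F. C. Kingman, The first birth problem for an age-dependent branching process, *Ann. Probab.* 3 (1975), 790–801.

[14] P. Biane and M. Yor, Quelques précisions sur le méandre brownien, *Bull. Sci. Math.* 112 (1988), 101–109.

[15] T. Madaule, First order transition for the branching random walk at the critical parameter, *Stochastic Process. Appl.* 126 (2016), 470–502.

[16] B. Mallein, Genealogy of the extremal process of the branching random walk, *ALEA Lat. Am. J. Probab. Math. Stat.* 15 (2018); arXiv:1606.01748.

[17] F. Ouimet, Overlap distributions under the Gibbs measure of a Haar model of $\log|\zeta|$ on and near the critical line, arXiv:2610.14901 (2026).

[18] J. Pitman, *Combinatorial Stochastic Processes*, Lecture Notes in Math. 1875, Springer, 2006.
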